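\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\head}[1]{\medskip\noindent\emph{#1}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\Post}{\mathsf{Post}}
\newcommand{\Obs}{\mathcal{O}}
\newcommand{\Prog}{\mathcal{P}}

\title{The Cost of Hidden Priorities in Parity Games\\ with Imperfect Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study games of imperfect information in which the priorities of a parity objective are hidden from the player who must satisfy it. These games include Church's synthesis problem for universal automata, and they are normally solved by Safra's determinization. Let $w$ be the largest number of states that share an observation, let $d\ge2$ be the largest priority, and let $k=\lfloor d/2\rfloor$. For every fixed $d$, we determine the complexity of sure winning up to one factor $w!$. First, we give a fixed-point algorithm that finds the winner and a winning strategy in time $(w!)^{k+2+\varepsilon}$ times a polynomial. Earlier methods give the exponent $2k+2$. Second, we prove that no algorithm has an exponent below $k+1$, unless the Strong Exponential Time Hypothesis fails even for circuits. This matches the size of the determinized game, so in the worst case no method that avoids determinization is polynomially faster than writing that game down. For the memory of winning strategies, the exponent is exactly $k+1$, unconditionally and already in games of size $2^{o(w)}$. In particular, the cost of synthesis from a universal coB\"uchi automaton with $n$ states lies between $(n!)^{2-\varepsilon}$ and $(n!)^{3+\varepsilon}$.
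\end{abstract}

\section{Introduction}

A controller that reads its plant through sensors plays a game of imperfect information: it must choose its actions from a sequence of observations, without knowing the exact state. Reif solved such games for safety objectives by a subset construction~\cite{Reif}. Chatterjee, Doyen, Henzinger and Raskin~\cite{CDHR} solved them for all $\omega$-regular objectives that are \emph{observable}, that is, that depend only on what the controller sees. Their algorithm computes fixed points over antichains and never builds the subset construction.

Observability is a real restriction. The requirement that an unreported fault occur only finitely often is not observable. As remarked in~\cite{CDHR}, subsets do not suffice for such objectives, and one has to turn to Safra's determinization~\cite{Safra}. The same difficulty is at the core of Church's synthesis problem, where the hidden states are the states of a universal automaton for the specification. The standard solution determinizes this automaton and solves a parity game of perfect information. For a B\"uchi automaton with $n$ states, the deterministic parity automaton has $(n!)^{2+o(1)}$ states~\cite{Piterman,Schewe}, and solving the game takes time $(n!)^{4+o(1)}$~\cite{JL}.

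Much effort has gone into avoiding this step, through Safraless procedures~\cite{KV}, good-for-games automata~\cite{HP}, bounded synthesis~\cite{SF} and antichains~\cite{FJR}. The lower bounds on determinization~\cite{CZ,SV} count the states of an automaton that a decision procedure need not build. Completeness for \textsc{Exptime} is too coarse to compare the methods. We ask how much of the cost of determinization belongs to the problem itself.

We answer in terms of the \emph{width} $w$ of a game, the largest number of states with the same observation. Let the priorities be $0,\dots,d$, and let $k=\lfloor d/2\rfloor\ge1$. Up to a polynomial in the size of the game, determinization yields a parity game with $(w!)^{k+1+o(1)}$ positions, which known algorithms solve in time $(w!)^{2k+2+o(1)}$. We make two contributions.

First, we lower the exponent from $2k+2$ to $k+2$ (Theorem~\ref{thm:upper}). The algorithm also constructs a winning strategy. It uses the fact that the determinized game has a progress measure with only about $w!$ values, however many priorities there are.

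Second, we show that the size of the determinized game is a lower bound for \emph{every} algorithm. An exponent below $k+1$ would beat exhaustive search for the satisfiability of polynomial-size circuits, and so refute the Strong Exponential Time Hypothesis (Theorem~\ref{thm:time}). Without any hypothesis, there are games of size $2^{o(w)}$ in which every winning strategy needs memory $(w!)^{k+1-o(1)}$ (Theorem~\ref{thm:memory}). Both bounds come from one reduction, in which the same hidden states hold $k+1$ independent permutations at once. All these results carry over to Church's problem (Corollary~\ref{cor:church}).

The optimal exponent for the running time is therefore $d/2+O(1)$, but we do not decide where it lies between $k+1$ and $k+2$. We show that this gap already occurs with perfect information. An exponent below $k+2$ would improve on the quadratic algorithm for B\"uchi games, on average over a succinctly given family of such games (Corollary~\ref{cor:barrier}).

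Section~\ref{sec:def} fixes the model, Section~\ref{sec:sure} presents the algorithm, Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:church} treats specifications given by automata.

\head{Related work.}
Chatterjee and Doyen~\cite{CD} reduce non-observable parity objectives to observable ones. We consider sure winning only; almost-sure winning for non-observable coB\"uchi objectives is undecidable~\cite{BBG}.

The trees of Section~\ref{sec:trees} are a variant of the nested history trees of Schewe and Varghese~\cite{SV}, and we include a proof only to be self-contained. They show that their determinization to parity automata is optimal up to a constant factor. That bound concerns automata over very large alphabets and has no bearing on the time needed to find the winner.

Section~\ref{sec:fix} uses the succinct progress measures of Jurdzi\'nski and Lazi\'c~\cite{JL}, and a decomposition in the style of Zielonka~\cite{Zielonka} and of Piterman and Pnueli~\cite{PP}. Majumdar, Sa\u{g}lam and Thejaswini~\cite{MST} for Rabin games, and Hausmann, Jurdzi\'nski and Piterman~\cite{HJP} for Streett games, showed that the factorial of the number of pairs need be paid only once. We adapt this idea. Their bounds do not apply directly, because history trees have exponentially many Rabin pairs; we pay only for the pairs that are present at a position. The recent polynomial-time algorithms for parity games have high degree (see~\cite{Comin}) and do not help here.

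Our reduction borrows two ideas. Cycles through hidden states detect inconsistent orders, as in Michel's lower bound for complementation~\cite{Michel}. A comparison is tested by rewarding one Rabin pair and punishing another, as in the proof by Casares et al.~\cite{CPPST} that Rabin games with $r$ pairs need time $2^{\Omega(r\log r)}$ under the Exponential Time Hypothesis, a bound that also follows from~\cite{CJKLS}. Factorial memory for perfect-information games goes back to~\cite{DJW}. The new step is to run these mechanisms on the same states without interference, so that their costs multiply.

\section{Definitions}\label{sec:def}

We use the model of~\cite{CDHR}. In a \emph{game structure} $G=\langle L,\ell_0,\Sigma,\Delta,\Obs,\gamma\rangle$, the finite set $L$ of states contains the initial state $\ell_0$, the relation $\Delta\subseteq L\times\Sigma\times L$ gives every state at least one successor for every letter, and the sets $\gamma(o)$ for the observations $o\in\Obs$ partition $L$. The \emph{width} of $G$ is $\max_o|\gamma(o)|$, and $|G|$ is the length of its explicit description.

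\head{Plays and strategies.}
In each round Player~1 picks a letter, and Player~2 picks a successor for that letter. A strategy of Player~1 is \emph{observation-based} if it depends only on the past observations and letters. It has \emph{memory} $M$ if it is computed by a transducer with $M$ states, which reads these observations and letters, and picks a letter from its own state and the current observation.

\head{Objectives.}
Each state has a \emph{priority} in $\{0,\dots,d\}$. States with the same observation may have different priorities. Player~1 wins a play if the least priority that occurs infinitely often is even. Priorities in $\{1,2\}$ give a coB\"uchi objective. Player~1 \emph{wins} $G$ if he has a deterministic observation-based strategy all of whose plays he wins. This is sure winning.

Throughout, $d\ge2$ is fixed and $k=\lfloor d/2\rfloor$. Constants may depend on $d$, logarithms are binary, and $[m]=\{1,\dots,m\}$. We often use $2^{O(w)}=(w!)^{o(1)}$ and $w^w=(w!)^{1+o(1)}$. Running times are for random-access machines.

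\head{Arenas.}
It is convenient to separate the visible part of a game from the hidden part. An \emph{arena} consists of
\begin{itemize}
\item a finite directed multigraph $(V,E)$ without dead ends, with an initial vertex $v_0$ and a partition $V=V_1\uplus V_2$;
\item a set $X$ of \emph{tracks}, with initial tracks $X_0\subseteq X$; the \emph{width} is $|X|$;
\item a relation $R_e\subseteq X\times\{0,\dots,d\}\times X$ for each edge $e$.
\end{itemize}
The players build an infinite path $e_0e_1\dots$ from $v_0$ with perfect information, Player~$i$ choosing at the vertices of $V_i$. A \emph{thread} of this play is an infinite sequence $x_0p_0x_1p_1\dots$ with $x_0\in X_0$ and $(x_t,p_t,x_{t+1})\in R_{e_t}$ for all $t$. It is \emph{bad} if the least priority that occurs infinitely often in it is odd. Player~1 wins the play if it has no bad thread. A finite-memory strategy reads edges, and chooses from its own state and the current vertex. An arena is \emph{plain} if, in each $R_e$, triples with the same target track have the same priority.

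\begin{exa}\label{ex:order}
Take one vertex with two loops $e,e'$, and two initial tracks $x,y$. Both relations contain $(x,2,x)$ and $(y,2,y)$. In addition $R_e$ contains $(x,1,y)$, and $R_{e'}$ contains $(y,1,x)$. Both tracks are possible at all times, so a subset construction sees no change. Yet a play has a bad thread exactly when it uses both edges infinitely often. In the long run, Player~1 must keep to one order of the tracks.
\end{exa}

\begin{lem}\label{lem:arena}
The following translations take polynomial time, preserve the width, and preserve whether Player~1 wins.
\begin{enumerate}
\item From a game to an arena. A winning strategy with memory $M$ in the arena gives one with memory $M$ in the game.
\item From a plain arena with priorities in $\{1,\dots,2k\}$ to a game with priorities in this set. A winning strategy with memory $M$ in the game gives one with memory $M(|E|+1)$ in the arena.
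\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $V_1=\Obs$ and $V_2=\Obs\times\Sigma$. Number the states of each observation from $1$, and use these numbers as tracks. The initial vertex and track are those of $\ell_0$. The edge from $o$ to $(o,\sigma)$ carries the identity with priority $d$. The edge from $(o,\sigma)$ to $o'$ carries the $\sigma$-transitions from $\gamma(o)$ to $\gamma(o')$, each with the priority of its target. A play of the arena is a sequence of observations and letters. Its threads are the plays of $G$ with that sequence, up to inserted priorities $d$, which do not affect the minimum.

(2) The states are $\ell_0$, an absorbing state $\op{win}$, and the pairs in $E\times X$. The observations are $\{\ell_0\}$, $\{\op{win}\}$, and the sets $\{e\}\times X$. The state $(e,x)$ stands for the target vertex of $e$ and the track $x$, and $\ell_0$ stands for $v_0$ and any track of $X_0$. The letters are the edges. At a vertex $v$, the letter $\sigma$ \emph{allows} only $\sigma$ if $v\in V_1$ and $\sigma$ leaves $v$; otherwise it allows all edges that leave $v$. From vertex $v$ and track $x$, the successors are $\op{win}$ and all $(e,y)$ such that $e$ is allowed and $R_e$ has a triple $(x,p,y)$. The priority of $(e,y)$ is this $p$, which is unambiguous because the arena is plain. All other states have priority $2$.

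Player~1 observes the edges and nothing else, and the plays that avoid $\op{win}$ are the threads. So winning strategies translate in both directions. To simulate a strategy of the game, a strategy of the arena stores the last edge in addition, and replaces an invalid letter by any valid edge.
\end{proof}

\section{Sure Winning}\label{sec:sure}

By Lemma~\ref{lem:arena}(1), it suffices to solve an arena of width $w$. We first turn it into a Rabin game $H$ of perfect information. We then solve $H$ by a fixed-point computation.

We may assume that $d=2k$. If $d=2k+1$, we apply the breakpoint construction of~\cite{MH}. Add to the vertices the set $S$ of reachable tracks and a set $B$, both initially $X_0$. Along an edge, $B$ is replaced by its successors under triples of priority $d$. If there are none, the edge is a \emph{breakpoint} and $B$ becomes the new $S$. By K\"onig's lemma, some thread eventually has only priority $d$ if and only if there are finitely many breakpoints. Now replace $d$ by $d-1$ in all triples, and add an initial track whose loop has priority $0$ at breakpoints and $1$ elsewhere. The new arena is equivalent. It has width $w+1$ and $4^w$ times as many vertices, which costs a factor $(w!)^{o(1)}$ in time and memory.

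\subsection{Tree construction}\label{sec:trees}

A \emph{tree} is a finite ordered tree in which each node $u$ has a \emph{level} in $\{0,\dots,k\}$ and a \emph{label} $S(u)\subseteq X$. The root is the only node of level $0$. The children of a node of level $i$ are its \emph{natural children}, of level $i$, followed by its \emph{stepchildren}, of level $i+1$. We require that
\begin{itemize}
\item the labels of the children of $u$ are nonempty, pairwise disjoint subsets of $S(u)$;
\item if $u$ is not the root, the labels of its natural children do not cover $S(u)$.
\end{itemize}
Let $r=kw$.

\begin{lem}\label{lem:count}
A tree has at most $r$ nodes besides the root. There are at most $8^{r+1}(r+2)^w=(w!)^{1+o(1)}$ trees.
\end{lem}

\begin{proof}
Assign to each node other than the root a track of its label that lies in none of its natural children. Two nodes of the same level get different tracks: either their labels are disjoint, or one lies in the subtree of a natural child of the other. So each of the levels $1,\dots,k$ has at most $w$ nodes. There are at most $4^{r+1}$ shapes and $2^r$ ways to declare nodes natural. The labels are determined by giving, for each track, the deepest node that contains it, if there is one.
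\end{proof}

\head{Updates.}
Fix an edge $e$. Let $\Post_i(S)$ be the set of tracks reached from $S$ by a triple of $R_e$ with priority at least $2i-1$. Let $\Post_i^{=}(S)$ be the set reached with priority exactly $2i-1$. The edge updates a tree in three steps.
\begin{enumerate}
\item Each node, of level $i$ and with old label $S$, gets the label $\Post_i(S)$. If $i\ge1$, it gets a new last natural child labeled $\Post_i^{=}(S)$. If $i<k$, it gets a new last stepchild labeled $\Post_i(S)$.
\item From the root downward, each node loses the tracks that are missing from its parent or present in an earlier sibling. Nodes with an empty label, other than the root, are deleted.
\item From the root downward, each node other than the root that is covered by its natural children is declared \emph{green}, and its descendants are deleted.
\end{enumerate}
The result is again a tree. The initial tree is a root labeled $X_0$.

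The \emph{address} of a node lists, for each node on the branch from the root to it, whether that node is natural and how many earlier siblings of the same kind it has. An update \emph{keeps} the address $a$ if a node other than the root has this address both before and after the update. It is \emph{green for} $a$ if, in addition, that node is green.

The game $H$ is the product of the arena with these updates. Its positions are the pairs $z=(v,T)$ of a vertex and a tree, and there are $N=|V|\cdot(w!)^{1+o(1)}$ of them. Let $A(z)$ be the set of addresses of the nodes of $T$ other than the root, so that $|A(z)|\le r$. A play of $H$ is \emph{bad}, and lost by Player~1, if some address is kept by all but finitely many of its edges and infinitely many of them are green for that address.

\begin{lem}\label{lem:det}
A play of the arena has a bad thread if and only if the corresponding play of $H$ is bad.
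\end{lem}

\begin{proof}
The numbers in the address of a node never increase. So a play of $H$ is bad exactly when some node is never deleted and is green infinitely often.

Let $u$ be such a node, of level $i$, and let $t_1<t_2<\cdots$ be the times at which it has just been green. At time $t_n$ it has no children. By induction on time, from $t_n$ to $t_{n+1}$ every track of $u$ is reached from its label at time $t_n$ along priorities at least $2i-1$. Every track of a natural child of $u$ is reached along such a path that includes priority $2i-1$. When $u$ is green again, this holds for all its tracks. The label at time $t_1$ is contained in that of the root, which consists of reachable tracks. K\"onig's lemma gives a thread whose least recurring priority is $2i-1$.

Conversely, let $x_0p_0x_1\dots$ be a thread whose least recurring priority is $2i-1$. Call a node a \emph{host} if it has level at most $i$, is never deleted, and contains $x_t$ at all large times $t$. The root is a host. Let $u$ be a host of maximal depth, and suppose that it is green only finitely often. Consider only times late enough that $u$ contains $x_t$, is not green, and $p_t\ge2i-1$.

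The thread enters a child of $u$ of level at most $i$. If $u$ has level less than $i$, then $x_{t+1}$ is put in the new stepchild. If $u$ has level $i$, then $x_{t+1}$ is put in the new natural child whenever $p_t=2i-1$. In both cases step~2 leaves it in that child or in an earlier one.

Once $x_t$ is in a child $c$ of level at most $i$, the track $x_{t+1}$ is in $c$ or in an earlier sibling. That node survives step~3, because $u$ is not green and not deleted. The thread passes from a stepchild to a natural child at most once, and otherwise it changes only to older nodes. Hence it settles in one child, which is a deeper host. This contradiction shows that $u$ is green infinitely often.
\end{proof}

\subsection{A fixed point over few values}\label{sec:fix}

\head{Records.}
We turn $H$ into a parity game $\hat H$ by an appearance record that lists only the addresses present. A position of $\hat H$ is a pair $(z,\vec a)$, where $\vec a=(a_1,\dots,a_j)$ enumerates $A(z)$. An edge $e$ of $H$ from $z$ to $z'$ leads from $(z,\vec a)$ to $(z',\vec a')$. The list $\vec a'$ consists of the addresses kept by $e$, in their old order, followed by the rest of $A(z')$ in a fixed order.

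Let $h$ be the least index such that $e$ does not keep $a_h$ or is green for $a_h$. The edge has priority $2h-2$ in the first case and $2h-1$ in the second. If there is no such index, it has priority $2j$. The game $\hat H$ has at most $N\cdot r!=|V|\cdot(w!)^{k+1+o(1)}$ positions.

\head{Progress measures.}
Order the binary strings by $0b<\epsilon<1b'$, and by $cb<cb'$ whenever $b<b'$ and $c\in\{0,1\}$. We need the following coding from~\cite{JL}.

\begin{lem}\label{lem:code}
For positive integers $n_1,\dots,n_t$ with sum $n$, there are strings $b_1<\dots<b_t$ with $|b_i|\le\log(n/n_i)$.
\end{lem}

\begin{proof}
Give $\epsilon$ to an index such that the numbers on either side of it sum to at most $n/2$. Code each side recursively, and prefix its strings with $0$ or $1$.
\end{proof}

Let $U$ be the set of $r$-tuples of binary strings of total length at most $\ell=\lfloor\log N\rfloor$, ordered lexicographically. The bound $\ell$ refers to the size of $H$ and not to the size of $\hat H$; this is the source of the saving. For each fixed $\eta>0$ we have $\binom{\ell+r}{r}2^{-\eta\ell}(1-2^{-\eta})^r\le1$, and therefore
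\begin{equation}\label{eq:U}
|U|\le 2^\ell\binom{\ell+r}{r}\le N^{1+\eta}\,2^{O(w)}.
\end{equation}

Add a greatest element $\top$, and let $\mu$ map the positions of $\hat H$ to $U\cup\{\top\}$. An edge of priority $p$ is \emph{progressive} if neither end has value $\top$ and the first $\lceil p/2\rceil$ components at its source are lexicographically at least those at its target, strictly so if $p$ is odd. A position is \emph{consistent} if its value is $\top$, or it belongs to Player~1 and has a progressive edge, or it belongs to Player~2 and has only progressive edges. We call $\mu$ a \emph{progress measure} if all positions are consistent.

\begin{lem}\label{lem:sound}
Let $\mu$ be a progress measure with $\mu(z,\vec a)\ne\top$. Then Player~1 wins $H$ from $z$ by maintaining the record and choosing progressive edges.
\end{lem}

\begin{proof}
All edges of a resulting play are progressive. Suppose that the play is bad, because of an address $a$. Once $a$ is always kept, its index in the record never increases, so it settles at some $h$. From then on the first $h$ addresses are always kept, so every priority below $2h$ is odd. Such a priority occurs whenever the edge is green for $a$. Hence the least recurring priority is some $2h'-1$. The first $h'$ components of $\mu$ then eventually never increase, and they decrease infinitely often. This is impossible.
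\end{proof}

\head{Tasks.}
For the converse we decompose the winning region of $H$. A \emph{task} is a set $Z$ of positions of $H$, with a classification of the edges from $Z$ as \emph{winning}, \emph{losing} or \emph{inner}. Inner edges must end in $Z$. A play stops at the first edge that is not inner, and Player~1 wins it if that edge is winning. He wins an infinite play if it is not bad. Tasks are finite games with $\omega$-regular objectives, so they are determined~\cite{BL}. A task is \emph{solvable} if Player~1 wins from all of $Z$.

Given a task $\tau$ on $Z$, an address $a$, and a partition of $Z$ into nonempty \emph{layers} $D_1,\dots,D_t$, define a task $\tau_n$ on each $D_n$. Winning and losing edges of $\tau$ retain their status. An inner edge of $\tau$ from $D_n$ to $D_{n'}$ is
\begin{itemize}
\item winning if it does not keep $a$, or if $n'<n$;
\item inner if it keeps $a$, is not green for $a$, and $n'=n$;
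\item losing in all other cases.
\end{itemize}

\begin{lem}\label{lem:layers}
For every solvable task $\tau$ and every address $a$, there is a partition for which all the tasks $\tau_n$ are solvable.
\end{lem}

\begin{proof}
Suppose that $D_1,\dots,D_{n-1}$ have been chosen and that the rest $Z'$ of $Z$ is nonempty. Let $\tau'$ be the task that $Z'$ would receive as the last layer. Let $D_n$ be the set of positions from which Player~1 wins $\tau'$. His winning strategies never take an inner edge out of $D_n$, so they also win $\tau_n$.

It remains to show that $D_n\ne\emptyset$. Otherwise Player~2 wins $\tau'$ from every position of $Z'$. Let him play such a winning strategy in $\tau$. Every edge taken is either losing in $\tau$, or keeps $a$ and ends in $Z'$. After each edge that is green for $a$, he starts a winning strategy for $\tau'$ afresh. The play then meets a losing edge of $\tau$, or has a bad suffix, or keeps $a$ forever with infinitely many green edges. In each case Player~2 wins $\tau$, a contradiction.
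\end{proof}

\begin{lem}\label{lem:complete}
There is a progress measure $\mu^*$ such that $\mu^*(z,\vec a)\ne\top$ whenever Player~1 wins $H$ from $z$.
\end{lem}

\begin{proof}
Let $W$ be the winning region of Player~1. Let $\tau^0$ be the task on $W$ in which the edges that stay in $W$ are inner and all others are losing. It is solvable. For every solvable task and every address, fix a partition as in Lemma~\ref{lem:layers}. Code its layers by Lemma~\ref{lem:code}, using their sizes.

Put $\mu^*(z,\vec a)=\top$ for $z\notin W$. Let $z\in W$ and $\vec a=(a_1,\dots,a_j)$. For $h=1,\dots,j$, take the partition for $\tau^{h-1}$ and $a_h$. Let $Z^h$ be the layer that contains $z$, let $\tau^h$ be its task, and let $b_h$ be its code. With $Z^0=W$ we have $|b_h|\le\log(|Z^{h-1}|/|Z^h|)$, so the total length is at most $\log N$. Put $\mu^*(z,\vec a)=(b_1,\dots,b_j,\epsilon,\dots,\epsilon)\in U$.

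The task $\tau^j$ is solvable. So if $z$ belongs to Player~1, some edge from $z$ is not losing in $\tau^j$, and if $z$ belongs to Player~2, no edge from $z$ is losing. It suffices to show that an edge $e$ from $z$ to $z'$ that is not losing in $\tau^j$ is progressive.

Such an edge is inner in $\tau^0$, so $z'\in W$. Let $h\le j$ be largest such that $e$ is inner in $\tau^h$. Then $e$ keeps $a_1,\dots,a_h$, is green for none of them, and $z'\in Z^h$. Hence the new record starts with $a_1,\dots,a_h$, and the new value starts with $b_1,\dots,b_h$.

If $h=j$, or if $e$ does not keep $a_{h+1}$, then the priority is $2h$ and the edge is progressive. Otherwise $e$ keeps $a_{h+1}$, and its priority is at least $2h+1$. Since $e$ is winning in $\tau^{h+1}$, the position $z'$ lies in an earlier layer of the partition for $\tau^h$ and $a_{h+1}$. So component $h+1$ strictly decreases, and the edge is again progressive.
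\end{proof}

\begin{thm}[Solution of games with hidden priorities]\label{thm:upper}
Fix $d\ge2$ and $\varepsilon>0$, and let $k=\lfloor d/2\rfloor$. Given a game $G$ of width $w$ with priorities in $\{0,\dots,d\}$, one can decide in time $(w!)^{k+2+\varepsilon}\,|G|^{O(1)}$ whether Player~1 wins. If he does, one can construct within the same time a winning strategy with memory $(w!)^{k+1+o(1)}$. The same holds for arenas.
\end{thm}

\begin{proof}
Start with $\mu$ equal to the least element of $U$ everywhere. While some position is inconsistent, replace its value by the next element of $U\cup\{\top\}$. This ends in a progress measure.

The inequality $\mu\le\mu^*$ is an invariant. Indeed, if $\mu$ and $\mu^*$ agree at a position, then each edge from it that is progressive for $\mu^*$ is progressive for $\mu$. So that position is consistent and is not raised. By Lemmas~\ref{lem:det}, \ref{lem:sound} and~\ref{lem:complete}, Player~1 wins if and only if the final value of the initial position is not $\top$. The strategy of Lemma~\ref{lem:sound} stores a tree and a record, which gives the memory bound.

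Each position is raised at most $|U|$ times. After a raise, only that position and its predecessors have to be checked again. Up to a polynomial factor, the time is therefore $|U|$ times the number of edges of $\hat H$. This number is $|E|\cdot(w!)^{k+1+o(1)}$. The claim follows from~\eqref{eq:U} with $\eta=\min(1,\varepsilon/2)$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

All the lower bounds come from one reduction. Its source is a succinctly described family of B\"uchi games of perfect information.

\head{Programs.}
Fix $m\ge2$ and $g\ge1$, and let $\Pi$ be the set of permutations of $[m]$. There is a \emph{cell} $(j,i)$ for each $j\in[g]$ and $0\le i\le k$, which holds a value in $\Pi$. The cell $(j,0)$ is \emph{register} $j$. The other $kg$ cells are read-only \emph{parameters}.

A \emph{program} $\Prog$ has a finite set $Q$ of control states, each owned by one player, an initial state $q_0$, and a target set $F\subseteq Q$. Each state $q$ accesses one fixed cell, and has a nonempty set of moves $\delta(q,\rho)\subseteq Q\times\Pi$ for each $\rho\in\Pi$.

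An assignment $\xi$ of values to the parameters defines a game $\Prog_\xi$ on $Q\times\Pi^g$. In control state $q$, let $\rho$ be the value of the accessed cell. The owner of $q$ picks $(q',\pi')\in\delta(q,\rho)$. Control passes to $q'$, and if the cell is a register, it is overwritten with $\pi'$. Player~2 wins if $F$ is visited infinitely often. The game starts in $q_0$. We require that the winner not depend on the initial contents of the registers, which can be ensured by $g$ initial states that overwrite them. The program is \emph{positive} if Player~2 wins $\Prog_\xi$ for some $\xi$.

\head{Idea of the reduction.}
The arena can afford to store the control state and a few permutations in its vertices, but not all the cells. These are stored in $g$ groups of $m$ hidden \emph{tokens}. The tokens of a group have the \emph{heights} $1,\dots,m$.

Register $j$ is the arrangement of the tokens of group $j$ on their tracks. Player~1 reads it by reporting this arrangement. The token of height $b$ is fed from a fixed track $s_b$, and a report sends it to the tracks $s_{b'}$ with $b'$ above its reported height. A false report understates some height. As in Example~\ref{ex:order}, this closes a cycle, so Player~1 cannot lie infinitely often.

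The parameter $(j,i)$ is an order on the tokens of group $j$. Player~2 reads it by claiming this order. Player~1 may challenge a comparison. Then the earlier token sees the odd priority $2i-1$, and the later token suffers an event that cancels this priority. Player~2 profits from challenges if he keeps to one order. If he does not, Player~1 can cancel all his gains.

The two mechanisms do not interfere. Writing a register moves the tokens without interrupting their threads, and a challenge does not change their arrangement.

\head{Reduction.}
The tracks are $s_1,\dots,s_m$, the tracks $x_{j,a}$ for $j\in[g]$ and $a\in[m]$, and one more track $f$. All are initial. The width is
\[
w=(g+1)m+1 .
\]
The \emph{idle} relation consists of the loops $(x,2k,x)$ for all tracks $x$. The other relations are obtained from it by the following operations.
\begin{itemize}
\item $\op{emit}(x,p)$ gives priority $p$ to the loop at $x$.
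\item $\op{renew}(x,b)$ replaces the loop at $x$ by $(s_b,1,x)$.
\item $\op{report}(j,\pi)$ adds $(x_{j,a},2k,s_b)$ for all $a$ and all $b>\pi(a)$.
\item $\op{move}(j,\pi,\pi')$ replaces the loops at the tracks $x_{j,a}$ by the triples $(x_{j,a},2k,x_{j,a'})$ with $\pi(a)=\pi'(a')$.
\end{itemize}
Each control state is a vertex, and $q_0$ is the initial vertex. A round starts at a vertex $q$ that accesses the cell $(j,i)$. The intermediate vertices record $q$ and the choices made in the round. Edges are idle unless stated otherwise.
\begin{enumerate}
\item Player~1 \emph{reports} a permutation $\pi$, along an edge with $\op{report}(j,\pi)$.
\item Player~2 may \emph{reset}. This edge leads to $q_0$, and carries $\op{renew}(f,1)$ and $\op{renew}(x_{j',a},a)$ for all $j'$ and $a$. Otherwise he continues.
\item If $i=0$, let $\rho=\pi$. If $i\ge1$, Player~2 \emph{claims} a permutation $\rho$, and Player~1 either accepts it or \emph{challenges} it with a pair $(b,b')$ such that $\rho(b)<\rho(b')$. Let $x=x_{j,\pi^{-1}(b)}$ and $x'=x_{j,\pi^{-1}(b')}$. The challenge edge leads to $q_0$ and carries
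\[
\op{renew}(f,1),\qquad \op{emit}(x,2i-1),\qquad
\begin{cases}\op{renew}(x',b')&\text{if } i=1,\\ \op{emit}(x',2i-2)&\text{if } i\ge2.\end{cases}
\]
\item If there was no reset and no challenge, the owner of $q$ picks $(q',\pi')\in\delta(q,\rho)$. The edge leads to $q'$. It carries $\op{move}(j,\pi,\pi')$ if $i=0$, and $\op{emit}(f,1)$ if $q'\in F$.
\end{enumerate}
The priorities lie in $\{1,\dots,2k\}$. The arena is plain, because all triples into a track $s_b$ have priority $2k$, and every other track has exactly one incoming triple. Every track has an incoming triple on every edge, so an infinite path of triples that starts at any time is a suffix of a thread.

\head{Tokens and attempts.}
The \emph{content} of register $j$ is the identity initially and after each reset, and it becomes $\pi'$ after $\op{move}(j,\pi,\pi')$. If the content is $\pi$, the \emph{token} $(j,b)$ sits on the track $x_{j,\pi^{-1}(b)}$. A report is \emph{true} if it equals the content.

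In all the plays considered below, a false report is followed at once by a reset. Consequently, each edge either carries the token $(j,b)$ by a triple from its old track to its new track, or \emph{renews} it by a triple of priority $1$ from $s_b$. A reset renews all tokens. A challenge $(b,b')$ on the cell $(j,i)$ acts on the tokens $(j,b)$ and $(j,b')$. We say that $b$ is its \emph{first} and $b'$ its \emph{second} element. We also view a permutation $\rho$ as a list, in which $b$ comes before $b'$ if $\rho(b)<\rho(b')$.

Resets and challenges cut a play into \emph{attempts}, each starting at $q_0$. If all claims accepted during an attempt agree with $\xi$, then its control states and register contents form a play of $\Prog_\xi$, or a prefix of one.

\begin{lem}\label{lem:one}
If $\Prog$ is not positive, then Player~1 wins the arena.
\end{lem}

\begin{proof}
Player~1 always reports truly. He maintains an assignment $\xi$, initially arbitrary, which changes only at challenges. During an attempt he follows a winning strategy for $\Prog_\xi$, which exists by determinacy. He accepts a claim $\rho$ on $(j,i)$ if $\rho=\xi(j,i)$. Otherwise he challenges with a pair $(b,b')$ such that $b$ comes before $b'$ in $\rho$ and after $b'$ in $\xi(j,i)$. He then moves $b'$ to the end of the list $\xi(j,i)$. This guarantees, for every cell:
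\begin{quote}
$(*)$ a height that is first in infinitely many challenges on the cell is also second in infinitely many of them.
\end{quote}
Indeed, once $b$ is no longer moved, no element passes in front of it. Each challenge in which $b$ is first moves an element from before $b$ to behind it, and this can happen only finitely often.

Give the potential $2b$ to $s_b$, the potential $2b+1$ to any track on which a token of height $b$ currently sits, and the potential $3$ to $f$. Since reports are true, the triples added by $\op{report}$ and $\op{renew}$ strictly increase the potential. All other triples preserve it. So every thread eventually does one of three things.

It may stay on some $s_b$. Then it sees only priority $2k$.

It may follow a token $(j,b)$ that is no longer renewed. Then $b$ is second in only finitely many challenges on $(j,1)$, and by $(*)$ the thread sees priority $1$ only finitely often. If it sees $2i-1$ infinitely often for some $i\ge2$, then by $(*)$ it also sees $2i-2$ infinitely often. So its least recurring priority is even.

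It may stay on $f$. Then there are finitely many resets and challenges. The last attempt is a play of some $\Prog_\xi$ that Player~1 wins. It visits $F$ finitely often, so the thread eventually sees only priority $2k$.
\end{proof}

Let $\xi$ be an assignment, and let $\beta$ be a strategy of Player~2 in $\Prog_\xi$, defined for all initial register contents. Define a strategy $\hat\beta$ in the arena as follows. Player~2 resets exactly after the false reports, always claims the values of $\xi$, and follows $\beta$ from the start of each attempt.

\begin{lem}\label{lem:two}
A play that is consistent with $\hat\beta$ and has no bad thread has a last attempt. This attempt is a play of $\Prog_\xi$ that is consistent with $\beta$ and visits $F$ finitely often.
\end{lem}

\begin{proof}
Suppose that there are infinitely many resets. Each follows a report $\pi$ that differs from the content $\pi^*$ of some register $j$. The values of two permutations have the same sum, so $\pi(a)<\pi^*(a)$ for some $a$. With $b=\pi^*(a)$, the report contains a triple from the token $(j,b)$ to $s_b$. Fix a height $b$ that arises in this way for infinitely many resets, not counting the first reset.

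For each of these resets there is an excursion from $s_b$ to $s_b$. It enters the token at its last renewal, follows it, and returns along the false report. It starts no earlier than the previous reset edge and ends just before the current one, so the excursions do not overlap. Each starts with priority $1$. Waiting on $s_b$ between the excursions gives a bad thread.

Suppose next that there are finitely many resets and infinitely many challenges. Choose a cell $(j,i)$ that is challenged infinitely often, with $i$ minimal. Among the heights that are first in infinitely many challenges on this cell, let $b$ be the earliest in the list $\xi(j,i)$. In every challenge on this cell, the first element comes before the second in that list. So $b$ is second only finitely often. The cells $(j,i')$ with $i'<i$ are challenged finitely often, and challenges with $i'>i$ give tokens only priorities at least $2i$. Hence the token $(j,b)$ is eventually never renewed, and its least recurring priority is $2i-1$. Again there is a bad thread.

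So there is a last attempt, and it is a play of $\Prog_\xi$ consistent with $\beta$. If it visited $F$ infinitely often, then staying on $f$ would give a bad thread.
\end{proof}

If $\beta$ is winning, Lemma~\ref{lem:two} shows that every play consistent with $\hat\beta$ has a bad thread. Together with Lemmas~\ref{lem:one} and~\ref{lem:arena}(2), this proves the following.

\begin{thm}[Reduction from programs]\label{thm:reduction}
From a program $\Prog$ one can construct, in time polynomial in $|Q|$, $g$ and $m!$, a game of width $(g+1)m+1$ with priorities in $\{1,\dots,2k\}$ that Player~1 wins if and only if $\Prog$ is not positive.
\end{thm}

From now on let $g=\lceil\log^2m\rceil$, and let $K=(m!)^g$ be the number of register contents. Then $\log w=(1+o(1))\log m$ and $m\log m=o(w)$, so that
\begin{equation}\label{eq:K}
w!=K^{1+o(1)}\qquad\text{and}\qquad m!=2^{o(w)}.
\end{equation}
In particular, a program with $(m!)^{O(1)}$ control states yields an arena and a game of size $2^{o(w)}$. In the programs below, a state for which no cell is mentioned accesses register $1$ and leaves it unchanged. The states $\op{true}$ and $\op{false}$ are absorbing, and $F=\{\op{true}\}$.

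\head{Running time.}
We use the following hypothesis, \emph{Circuit-SETH}: for every $\theta>0$ there is a constant $c$ such that no algorithm decides, in time $O(2^{(1-\theta)n})$, the satisfiability of Boolean circuits with $n$ inputs and $n^c$ gates. It follows from the Strong Exponential Time Hypothesis~\cite{IP}, since formulas in conjunctive normal form with clauses of bounded length have polynomial size.

\begin{thm}[Lower bound on time]\label{thm:time}
Assume Circuit-SETH, and let $k\ge1$ and $\varepsilon>0$. No algorithm decides in time $(w!)^{k+1-\varepsilon}\,|G|^{O(1)}$ whether Player~1 wins a game $G$ of width $w$ with priorities in $\{1,\dots,2k\}$.
\end{thm}

\begin{proof}
Let $C$ be a circuit with $n$ inputs and $n^c$ gates. After doubling its size, we may assume that negations occur only at the inputs. A cell encodes $\lambda=\lfloor\log m!\rfloor$ bits, namely the rank of its value modulo $2^\lambda$. Choose the least $m$ with $(k+1)g\lambda\ge n$, and distribute the variables over the $(k+1)g$ cells. Then $K^{k+1}=2^{(1+o(1))n}$.

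In the program, Player~2 first overwrites every register with a value of his choice. Control then passes to the output gate. At a conjunction Player~1 chooses an input of the gate, and at a disjunction Player~2 does. A literal accesses the cell that holds its variable, and leads to $\op{true}$ or $\op{false}$ according to its value. Player~2 wins $\Prog_\xi$ exactly when some register contents, together with $\xi$, satisfy $C$. So $\Prog$ is positive if and only if $C$ is satisfiable.

The program has $m^{O(1)}$ control states. By Theorem~\ref{thm:reduction} and~\eqref{eq:K}, an algorithm as in the statement, where we may take $\varepsilon<1$, decides satisfiability in time
\[
K^{k+1-\varepsilon+o(1)}=2^{(1-\varepsilon/(k+1)+o(1))n}.
\]
This holds for every $c$, contrary to the hypothesis.
\end{proof}

\head{Memory.}
The next bound needs no hypothesis, and it matches the memory in Theorem~\ref{thm:upper}.

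\begin{thm}[Lower bound on memory]\label{thm:memory}
For every $k\ge1$ and infinitely many $w$, there is a game of width $w$ and size $2^{o(w)}$, with priorities in $\{1,\dots,2k\}$, that Player~1 wins, and in which every winning strategy needs memory $(w!)^{k+1-o(1)}$.
\end{thm}

\begin{proof}
In the program, Player~2 first overwrites every register with a value of his choice. Then Player~1 \emph{recites} the cells in a fixed order. For each cell he names a value, which is stored in the control state, and Player~2 passes or objects. After an objection the cell is accessed. Control goes to $\op{true}$ if the named value is wrong, and to $\op{false}$ otherwise. If Player~2 passes every time, control goes to $\op{false}$. There are $O(g\cdot m!)$ control states. Player~1 wins every $\Prog_\xi$ by naming the correct values, so he wins the arena by Lemma~\ref{lem:one}.

Fix a winning strategy in the arena with memory $M$. Let $u$ be any of the $K^{k+1}$ assignments to all the cells, and let $\xi$ be its restriction to the parameters. Let $\beta$ write the register values of $u$ and object exactly to wrong values. The play against $\hat\beta$ has no bad thread. By Lemma~\ref{lem:two}, it has a last attempt, which does not reach $\op{true}$. So in this attempt Player~1 recites $u$.

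Let $M_u$ be his memory state when this recital begins. During the recital no parameter is accessed, so Player~2 makes no claim. He never resets, and he always passes. His moves thus follow a rule that does not depend on $u$. Hence $M_u$ determines the recited values, and $u\mapsto M_u$ is injective. This gives $M\ge K^{k+1}$. Lemma~\ref{lem:arena}(2) and~\eqref{eq:K} transfer the bound to the game.
\end{proof}

\head{The remaining factor.}
Theorem~\ref{thm:time} uses only programs in which the registers are written once. A general program with $(m!)^{O(1)}$ control states describes $K^k$ B\"uchi games, each with $K^{1+o(1)}$ positions and edges. To our knowledge, the best algorithms for sparse B\"uchi games take essentially quadratic time; see~\cite{CH}. Solving the games one after another takes time $K^{k+2+o(1)}$, and we know no better method. Theorem~\ref{thm:reduction} and~\eqref{eq:K} show that any improvement of the exponent in Theorem~\ref{thm:upper} would provide one.

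\begin{cor}\label{cor:barrier}
If games with priorities in $\{1,\dots,2k\}$ can be solved in time $(w!)^{e}\,|G|^{O(1)}$, then one can decide in time $K^{e+o(1)}$ whether a program with $(m!)^{O(1)}$ control states is positive.
\end{cor}

\section{Synthesis from Automata}\label{sec:church}

In Church's problem, a controller repeatedly emits an output letter and then reads an input letter. The specification is a \emph{universal parity automaton} over pairs of such letters, with priorities on its transitions. It accepts a word if, in every infinite run, the least recurring priority is even. It is \emph{realizable} if some controller produces only accepted words. With priorities in $\{1,2\}$, this is the usual setting in which a nondeterministic B\"uchi automaton describes the forbidden behaviors.

\begin{cor}[Complexity of Church's problem]\label{cor:church}
Fix $d\ge2$ and $\varepsilon>0$, and let $k=\lfloor d/2\rfloor$. Consider universal parity automata $\mathcal A$ with $n$ states and priorities in $\{0,\dots,d\}$.
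\begin{enumerate}
\item Realizability can be decided, and a controller with $(n!)^{k+1+o(1)}$ states constructed, in time $(n!)^{k+2+\varepsilon}\,|\mathcal A|^{O(1)}$.
\item Under Circuit-SETH, realizability cannot be decided in time $(n!)^{k+1-\varepsilon}\,|\mathcal A|^{O(1)}$.
\item There are realizable automata of size $2^{o(n)}$ whose controllers all need $(n!)^{k+1-o(1)}$ states.
\end{enumerate}
Items 2 and 3 hold already for priorities in $\{1,\dots,2k\}$.
\end{cor}

\begin{proof}
For item~1, take an arena whose tracks are the states of $\mathcal A$. At his only vertex, Player~1 picks an output letter, along an edge that carries the identity with priority $d$. Player~2 returns to that vertex by picking an input letter, along an edge that carries the transitions of $\mathcal A$ on the two letters. Apply Theorem~\ref{thm:upper}.

For items 2 and 3, take an arena from Section~\ref{sec:lower}. Both the output and the input letters are its edges. An output $e$ and an input $e'$ \emph{select} $e'$ if the two edges leave the same vertex of Player~2, and they select $e$ otherwise. The automaton has the tracks as initial states, and on them it follows the relation of the selected edge.

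Further states force each output edge to leave the current vertex. Name the vertices in binary. An initial monitor state has a loop of priority $2$. For each bit position $h$, it also moves to the state $(h,c)$, where $c$ is bit $h$ of the target of the selected edge. The states $(h,c)$ that describe $v_0$ are initial as well. From $(h,c)$ the automaton moves to a sink with a loop of priority $1$ if bit $h$ of the source of the output edge differs from $c$. Otherwise it has no transition.

The automaton is realizable if and only if Player~1 wins the arena, and a controller with $M$ states gives a winning strategy with memory $M$. It has size $2^{o(w)}$ and $n=w+2\lceil\log|V|\rceil+2=(1+o(1))w$ states, so $n!=(w!)^{1+o(1)}$. The proofs of Theorems~\ref{thm:time} and~\ref{thm:memory} now give the two bounds.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BBG} C.~Baier, N.~Bertrand, and M.~Gr\"o{\ss}er. On decision problems for probabilistic B\"uchi automata. In \emph{FoSSaCS}, 2008.

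\bibitem{BL} J.~R. B\"uchi and L.~H. Landweber. Solving sequential conditions by finite-state strategies. \emph{Trans. Amer. Math. Soc.}, 138, 1969.

\bibitem{CJKLS} C.~S. Calude, S.~Jain, B.~Khoussainov, W.~Li, and F.~Stephan. Deciding parity games in quasi-polynomial time. \emph{SIAM J. Comput.}, 51(2), 2022.

\bibitem{CPPST} A.~Casares, Ma.~Pilipczuk, Mi.~Pilipczuk, U.~S. Souza, and K.~S. Thejaswini. Simple and tight complexity lower bounds for solving Rabin games. In \emph{SOSA}, 2024. arXiv:2310.20433.

\bibitem{CD} K.~Chatterjee and L.~Doyen. The complexity of partial-observation parity games. In \emph{LPAR}, 2010.

\bibitem{CDHR} K.~Chatterjee, L.~Doyen, T.~A. Henzinger, and J.-F. Raskin. Algorithms for omega-regular games with imperfect information. \emph{Logical Methods in Computer Science}, 3(3:4), 2007.

\bibitem{CH} K.~Chatterjee and M.~Henzinger. Efficient and dynamic algorithms for alternating B\"uchi games and maximal end-component decomposition. \emph{J. ACM}, 61(3), 2014.

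\bibitem{CZ} T.~Colcombet and K.~Zdanowski. A tight lower bound for determinization of transition labeled B\"uchi automata. In \emph{ICALP}, 2009.

\bibitem{Comin} C.~Comin. Explicit strongly polynomial bounds for mean-payoff and parity games. arXiv:2612.09645, 2026.

\bibitem{DJW} S.~Dziembowski, M.~Jurdzi\'nski, and I.~Walukiewicz. How much memory is needed to win infinite games? In \emph{LICS}, 1997.

\bibitem{FJR} E.~Filiot, N.~Jin, and J.-F. Raskin. Antichains and compositional algorithms for LTL synthesis. \emph{Formal Methods in System Design}, 39(3), 2011.

\bibitem{HJP} D.~Hausmann, M.~Jurdzi\'nski, and N.~Piterman. Solving Streett and Emerson-Lei games with universal trees. arXiv:2608.16500, 2026.

\bibitem{HP} T.~A. Henzinger and N.~Piterman. Solving games without determinization. In \emph{CSL}, 2006.

\bibitem{IP} R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT. \emph{J. Comput. Syst. Sci.}, 62(2), 2001.

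\bibitem{JL} M.~Jurdzi\'nski and R.~Lazi\'c. Succinct progress measures for solving parity games. In \emph{LICS}, 2017.

\bibitem{KV} O.~Kupferman and M.~Y. Vardi. Safraless decision procedures. In \emph{FOCS}, 2005.

\bibitem{MST} R.~Majumdar, I.~Sa\u{g}lam, and K.~S. Thejaswini. Rabin games and colourful universal trees. In \emph{TACAS}, 2024. arXiv:2401.07548.

\bibitem{Michel} M.~Michel. Complementation is more difficult with automata on infinite words. Manuscript, CNET, Paris, 1988.

\bibitem{MH} S.~Miyano and T.~Hayashi. Alternating finite automata on $\omega$-words. \emph{Theor. Comput. Sci.}, 32, 1984.

\bibitem{Piterman} N.~Piterman. From nondeterministic B\"uchi and Streett automata to deterministic parity automata. \emph{Logical Methods in Computer Science}, 3(3), 2007.

\bibitem{PP} N.~Piterman and A.~Pnueli. Faster solutions of Rabin and Streett games. In \emph{LICS}, 2006.

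\bibitem{Reif} J.~H. Reif. The complexity of two-player games of incomplete information. \emph{J. Comput. Syst. Sci.}, 29(2), 1984.

\bibitem{Safra} S.~Safra. On the complexity of $\omega$-automata. In \emph{FOCS}, 1988.

\bibitem{Schewe} S.~Schewe. Tighter bounds for the determinisation of B\"uchi automata. In \emph{FoSSaCS}, 2009.

\bibitem{SF} S.~Schewe and B.~Finkbeiner. Bounded synthesis. In \emph{ATVA}, 2007.

\bibitem{SV} S.~Schewe and T.~Varghese. Determinising parity automata. In \emph{MFCS}, 2014. arXiv:1401.5394.

\bibitem{Zielonka} W.~Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. \emph{Theor. Comput. Sci.}, 200, 1998.

\end{thebibliography}

\end{document}
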